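# On the Stability Thresholds of Large Random Interaction Matrices

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

A Lotka–Volterra community with interaction matrix $A$ is stable at every feasible equilibrium exactly when $DA$ is stable for all positive diagonal $D$. It has been suggested that large random matrices have this property, called D-stability, as soon as they satisfy May's criterion. We prove that they do not. Near May's threshold, abundances that are almost equal already destroy stability, and for predator–prey interactions May's threshold is off by an unbounded factor. We also find the exact threshold and large deviation rate for diagonal stability, and show that D-stability persists beyond that threshold.

## I. INTRODUCTION

May [1] proposed to model the interactions of $n$ species by a matrix

$$A=G-\lambda I, \tag{1.1}$$

where $G$ is random, with centered entries of variance $1/n$, and $\lambda$ measures self-regulation. If $G_{ij}$ and $G_{ji}$ have correlation $\tau$, the spectrum of $G$ fills an ellipse. For large $n$ the matrix $A$ is then stable when $\lambda$ exceeds $\lambda_M=1+\tau$, and unstable when $\lambda$ is below this value; see [2], and [3] for the absence of outliers.

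In the Lotka–Volterra system

$$\dot x_i=x_i\bigl(r_i+(Ax)_i\bigr), \tag{1.2}$$

however, the Jacobian at a positive equilibrium $x^*$ is $\operatorname{diag}(x^*)A$. Every positive vector is an equilibrium for suitable growth rates $r$. Three further properties of $A$ therefore matter.

- $A$ is *diagonally stable* if $DA+A^TD$ is negative definite for some positive diagonal $D$. Every positive equilibrium of (1.2) then attracts the whole open orthant [4].
- $A$ is *D-stable* [5] if $DA$ is stable for every positive diagonal $D$.
- $-A$ is a *P-matrix* if all its principal minors are positive. This holds exactly when, for every $r$, the system (1.2) has a unique equilibrium that no absent species can invade [6].

The first property implies the other two. The choice $D=I$ shows that it holds for $\lambda>\lambda_L=\sqrt{2(1+\tau)}$, and this is the criterion used in rigorous work on large random systems; see [7] and the survey [8].

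As far as we know, it has remained open which of these properties hold between $\lambda_M$ and $\lambda_L$. Stone [9] and Gibbs, Grilli, Rogers and Allesina [10] studied abundances drawn independently of $G$. They found that the stability of $DA$ is then decided by that of $A$, which suggested that large stable random matrices are D-stable.

We show here that the thresholds of stability, D-stability and diagonal stability are all different. There is no conflict with the computations in [9,10], because our destabilizing abundances depend on $G$. We locate the threshold of diagonal stability exactly. The transitions for D-stability and for the P-property are located only up to an absolute constant factor, and we do not prove that they are sharp.

Two mechanisms are at work. To make $A$ diagonally stable below $\lambda_L$ one has to compress a Coulomb gas, at a cost of order $n^2$, and the freedom to choose $D$ contributes only $O(n\log n)$. To destroy D-stability one has to move a single eigenvalue. Here we use the growth of the resolvent near the edge of the spectrum, found for the circular operator by Haagerup, Kemp and Speicher [11]. A duality argument turns an approximate eigenvector into an exact eigenvector of a diagonal perturbation. The net arguments in Lemmas 4 and 7 adapt the treatment of compressible vectors and the no-gaps method of Rudelson and Vershynin [12,13].

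## II. MAIN RESULT

Let $S$ be a symmetric and $K$ an antisymmetric real $n\times n$ matrix. Their entries above the diagonal are independent $N(0,1/n)$, and the $S_{ii}$ are independent $N(0,2/n)$. For $\tau\in(-1,1)$ put

$$G=aS+bK,\qquad a=\sqrt{\tfrac{1+\tau}2},\quad b=\sqrt{\tfrac{1-\tau}2}. \tag{2.1}$$

This is the real elliptic ensemble, and $\lambda_M=2a^2$, $\lambda_L=2a$. The parameters $\tau$ and $\lambda$ are fixed, and "w.h.p." means with probability tending to one as $n\to\infty$.

For a probability measure $\varrho$ on $\mathbb R$, and for $t\in\mathbb R$, define

$$\mathcal E(\varrho)=\frac14\int x^2\,d\varrho-\frac12\iint\ln|x-y|\,d\varrho\,d\varrho,\qquad \Psi(t)=\min_{\operatorname{supp}\varrho\subset(-\infty,t]}\mathcal E-\min\mathcal E. \tag{2.2}$$

The semicircle law on $[-2,2]$ is the unique unconstrained minimizer, so $\Psi(t)>0$ for $t<2$. Translating the constrained minimizers shows that $\Psi$ is continuous. Dean and Majumdar [14] computed it explicitly; in particular, $\Psi(0)=\frac14\ln3$.

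**THEOREM:** *There is an absolute constant $c>0$, and for each $\tau\in(-1,1)$ there are $\epsilon_\tau,C_\tau>0$, such that the following holds for $A=G-\lambda I$.*

*(i) If $\lambda>\lambda_L$, then w.h.p. $A$ is diagonally stable. If $\lambda<\lambda_L$, then*

$$\lim_{n\to\infty}n^{-2}\ln\mathbb P(A\text{ is diagonally stable})=-\Psi(\lambda/a)<0. \tag{2.3}$$

*(ii) If $\lambda\ge\bigl(1-c(1-\tau)\bigr)\lambda_L$, then w.h.p. all principal submatrices of $A$ are D-stable, and $-A$ is a P-matrix.*

*(iii) If $\lambda=\lambda_M+\epsilon$ with $0<\epsilon\le\epsilon_\tau$, then w.h.p. there is a positive diagonal $D$ with*

$$\|D-I\|\le C_\tau\sqrt\epsilon \tag{2.4}$$

*such that $DA$ has the eigenvalue $+\epsilon$.*

*(iv) If $\lambda\le\max\{\lambda_M+\epsilon_\tau,\ c\lambda_L\}$, then w.h.p. $-A$ has a negative principal minor, and $A$ is not D-stable.*

**COROLLARY:** *For every $\tau\in(-1,1)$ there is an interval of $\lambda$ on which w.h.p. $A$ is stable, but $A$ is not D-stable and $-A$ is not a P-matrix. There is another interval on which w.h.p. $A$ is D-stable and $-A$ is a P-matrix, but $A$ is not diagonally stable.*

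## III. PROOF OF THE THEOREM

We write $\|\cdot\|$ for the Euclidean norm and the operator norm, $x_I$ for the restriction of a vector to an index set $I$, and $t^\pm$ for positive and negative parts. The following standard facts are used freely [15,16].

- The spectrum of $S$ obeys the semicircle law. Its largest eigenvalue, $\|S\|$ and $\|K\|$ tend to $2$. Hence w.h.p. $\|S\|,\|K\|,\|G\|\le3$.
- The unit ball and the unit sphere of $\mathbb R^k$ have $\rho$-nets with at most $(1+2/\rho)^k$ points.
- A $1$-Lipschitz function of a standard Gaussian vector falls below its mean by $t$ with probability at most $e^{-t^2/2}$. On the sphere, and on $SO(n)$ with the Hilbert–Schmidt metric, the bound is $e^{-c'nt^2}$ with an absolute $c'>0$.
- An $(n-k)\times k$ matrix with independent $N(0,1/n)$ entries and $k\sim\kappa n$ has, w.h.p., smallest singular value at least $\sqrt{1-\kappa}-\sqrt\kappa-o(1)$.

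We begin with diagonal stability. For a real diagonal matrix $\theta$, let $X^\theta$ be the symmetric part of $e^\theta Ge^{-\theta}$. Taking $D=e^{2\theta}$, we see that $A$ is diagonally stable exactly when $X^\theta<\lambda I$ for some $\theta$.

**LEMMA 1:** *For every deterministic $\theta$ and every $t\in\mathbb R$,*

$$\mathbb P(X^\theta\le tI)\le\mathbb P(aS\le tI). \tag{3.1}$$

**Proof of Lemma 1:** We have

$$X^\theta_{ij}=aS_{ij}\cosh(\theta_i-\theta_j)+bK_{ij}\sinh(\theta_i-\theta_j).$$

These entries are independent centered Gaussians for $i\le j$. Off the diagonal their variance is at least $a^2/n$, and on the diagonal they equal $aS_{ii}$. So $X^\theta$ has the law of $aS+Y$, where $Y$ is independent of $S$ and has zero diagonal.

The function $h(y)=\mathbb P(aS+y\le tI)$ is log-concave, by Prékopa's theorem. It is invariant under $y\mapsto\sigma y\sigma$ for diagonal sign matrices $\sigma$. If $y$ has zero diagonal, the average of $\sigma y\sigma$ over all $\sigma$ is $0$. Hence $h(y)\le h(0)$. ∎

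**LEMMA 2:** *For large $n$,*

$$\mathbb P(aS<\lambda I)\le\mathbb P(A\text{ is diagonally stable})\le(5n^6)^n\,\mathbb P\bigl(aS\le(\lambda+\tfrac8n)I\bigr)+e^{-n^3/5}. \tag{3.2}$$

**Proof of Lemma 2:** The lower bound comes from $\theta=0$.

Outside an event of probability $e^{-n^3/5}$, all $|G_{ij}|\le n$, and $|G_{ij}|\ge e^{-n^3}$ for $i\ne j$. Assume this, and suppose $X^\theta<\lambda I$ with $\theta_1=0$. The $2\times2$ principal minors give $|X^\theta_{ij}|\le|\lambda|+n$ for $i\ne j$. If $\theta_i\ge\theta_j$, it follows that

$$e^{\theta_i-\theta_j}|G_{ij}|\le2|X_{ij}^\theta|+|G_{ji}|\le4n.$$

Thus all entries of $e^\theta Ge^{-\theta}$ are at most $4n$ in modulus, and $|\theta_i|\le2n^3$.

Round each $\theta_i$ to the nearest multiple of $n^{-3}$. This changes each entry by at most $8/n^2$, and so changes $X^\theta$ by at most $8/n$ in norm. There are at most $(5n^6)^n$ rounded vectors. Now apply Lemma 1 to each. ∎

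For part (ii) we introduce

$$\Gamma(x)=\sum_i\bigl|\operatorname{Re}\,\bar x_i(Kx)_i\bigr|,\qquad x\in\mathbb C^n. \tag{3.3}$$

If $\|K\|\le3$, this function is $6$-Lipschitz on the unit ball.

**LEMMA 3:** *There is an absolute $\kappa>0$ with the following property. Let $V\subset\mathbb R^n$ be spanned by the top $k=\lfloor\kappa n\rfloor$ eigenvectors of $S$. Then w.h.p. $\Gamma(x)\ge1/64$ for all unit vectors $x\in V+iV$.*

**Proof of Lemma 3:** Take $\kappa\le1/10$, and let $\Pi$ be the projection onto $V^\perp$. Since $K$ is independent of $V$, its block from $V$ to $V^\perp$ has independent $N(0,1/n)$ entries. So w.h.p. $\|K\|\le3$ and $\|\Pi Ky\|\ge\frac12\|y\|$ for all $y\in V$.

Fix such a pair $(S,K)$ and conjugate it by an independent Haar matrix $O\in SO(n)$. This does not change the law of the pair. Let $x=u+iv$ be a unit vector with $u,v\in V$. For the conjugated pair, the value of (3.3) at $Ox$ is

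$$\Gamma_O(x)=\sum_i|o_i^TBo_i|,\qquad B=\tfrac12(KX-XK),\quad X=uu^T+vv^T,$$

where the $o_i$ are the rows of $O$. Since $\Pi X=0$,

$$\|B\|_{HS}\ge\tfrac12\|\Pi KX\|_{HS}\ge\tfrac14\|X\|_{HS}\ge\tfrac1{4\sqrt2}.$$

The mean of $\Gamma_O(x)$ equals $\mathbb E|Q|$, where $Q=g^TBg$ and $g$ is a standard Gaussian vector. As $B$ is symmetric and traceless, $\mathbb EQ^2=2\|B\|_{HS}^2$ and $\mathbb EQ^4\le15(\mathbb EQ^2)^2$. Hölder's inequality gives

$$\mathbb E|Q|\ge\sqrt{2/15}\,\|B\|_{HS}>1/16.$$

The function $\Gamma_O(x)$ is $6$-Lipschitz in $O$. So it is below $1/32$ with probability at most $e^{-c''n}$, with $c''>0$ absolute. For small $\kappa$ we can take a union bound over a $\frac1{400}$-net of the unit sphere of $V+iV$, which has at most $801^{2k}$ points. Finally, $\frac1{32}-\frac6{400}>\frac1{64}$. ∎

The next three lemmas produce the destabilizing matrix in part (iii). The first says that $w$ and $Gw$ cannot both be nearly sparse.

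**LEMMA 4:** *There is an absolute $c_1\in(0,1)$ such that, for each $\tau\in[-1,1]$, w.h.p.*

$$\sum_{i\notin T}\bigl(|w_i|+(Gw)_i^+\bigr)\ge c_1\sqrt n\,\|w\| \tag{3.4}$$

*for all $w\in\mathbb R^n$ and all index sets $T$ with $|T|\le c_1n$. The same holds for $G^T$.*

**Proof of Lemma 4:** Let $|I|=k\le n/10$, and let $y$ be a unit vector supported on $I$. The numbers $(Gy)_i$, $i\notin I$, are independent $N(0,1/n)$. The sum of their positive parts has mean at least $0.35\sqrt n$, and it is below $0.25\sqrt n$ with probability at most $e^{-n/200}$.

Take $k=\lfloor\kappa'n\rfloor$ with $\kappa'$ small enough that $\binom nk121^ke^{-n/200}\to0$. Using $\frac1{60}$-nets and $\|G\|\le3$, we find that w.h.p.

$$\sum_{i\notin I}(Gy)_i^+\ge\tfrac15\sqrt n\,\|y\| \tag{3.5}$$

for all $I$ of size $k$ and all $y$ supported on $I$.

Suppose (3.4) fails for a unit vector $w$. At most $\sqrt{c_1}\,n$ indices outside $T$ have $|w_i|>\sqrt{c_1/n}$. For small $c_1$, these indices and $T$ fit in a set $I$ of size $k$. Then $\|w_{I^c}\|^2\le c_1^{3/2}$. Applying (3.5) to $w_I$ gives

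$$\tfrac15\bigl(1-c_1^{3/4}\bigr)\le c_1+3c_1^{3/4},$$

which is false for small $c_1$. Lastly, $G^T$ has the same law as $G$. ∎

**LEMMA 5:** *Let $G$ be any real matrix, let $|z|\le3$ be real, and put $M=zI-G$. Suppose that a set $T$, a unit vector $x^0$ and a number $\alpha>0$ satisfy $|x^0_i|\ge\alpha/\sqrt n$ for $i\notin T$, and*

$$\sum_{i\notin T}\bigl(|w_i|+|(G^Tw)_i|\bigr)\ge\alpha\sqrt n\,\|w\|\quad\text{for all }w\in\mathbb R^n. \tag{3.6}$$

*If $5\alpha^{-2}\|Mx^0\|<\eta\le1$, then $M-\Delta$ is singular for some real diagonal $\Delta$ with $\|\Delta\|\le\eta$.*

**Proof of Lemma 5:** It suffices to find $x\ne0$ with $|(Mx)_i|\le\eta|x_i|$ for all $i$. We then set $\Delta_i=(Mx)_i/x_i$, or $\Delta_i=0$ if $x_i=0$.

Suppose there is no such $x$. Choose signs $\sigma_i$ with $\sigma_ix_i^0=|x_i^0|$. Consider

$$F(x,w)=\langle w,Mx\rangle-\eta\sum_i|w_i|\,\sigma_ix_i,$$

for $w\in[-1,1]^n$ and for $x$ in the simplex with vertices $\sigma_ie_i$. This function is linear in $x$ and concave in $w$. By assumption,

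$$\max_wF(x,w)=\sum_i\bigl(|(Mx)_i|-\eta|x_i|\bigr)^+>0$$

throughout the simplex. The minimax theorem provides a single $w$ with $F(x,w)>0$ for all $x$. At the vertices this reads

$$\sigma_i(M^Tw)_i>\eta|w_i|\quad\text{for all }i. \tag{3.7}$$

In particular, $w\ne0$, and $(M^Tw)_i$ has the sign $\sigma_i$. Therefore

$$\sum_i|x_i^0|\,|(M^Tw)_i|=\langle Mx^0,w\rangle\le\|Mx^0\|\,\|w\|. \tag{3.8}$$

On the other hand, (3.7) gives

$$|w_i|+|(G^Tw)_i|\le4|w_i|+|(M^Tw)_i|\le5\eta^{-1}|(M^Tw)_i|.$$

By (3.6), the left side of (3.8) is at least $\alpha^2\eta\|w\|/5$. This contradicts the hypothesis on $\eta$. ∎

**LEMMA 6:** *There is a constant $C'_\tau$ such that, for $0<\epsilon\le\frac12$ and $z=\lambda_M+2\epsilon$, w.h.p. the smallest singular value of $zI-G$ is at most $C_\tau'\epsilon^{3/2}$.*

**Proof of Lemma 6:** The normalized traces of words in $G,G^T$ converge in probability to the $*$-moments of $e=as_1+ibs_2$. Here $s_1,s_2$ are free standard semicircular elements, with trace $\varphi$ [15,17]. Thus the singular value distribution of $zI-G$ converges to the law of $|z-e|$. It suffices to show that $R=(z-e)^{-1}$ has norm at least a constant times $\epsilon^{-3/2}$.

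We have $\varphi(ee^*)=1$ and $\varphi(e^2)=\tau$. The Wick powers of $e$ satisfy

$$W_0=1,\qquad W_1=e,\qquad eW_k=W_{k+1}+\tau W_{k-1},$$

and $\|W_k\|\le k+1$ [18]. Write $z=\zeta+\tau/\zeta$ with $\zeta>1$. The recursion shows that

$$R=\sum_{k\ge0}\zeta^{-k-1}W_k.$$

The trace of a product of Wick powers is a sum over the noncrossing pairings with no pair inside a single factor. For $W_{k_1}W_{k_2}^*W_{k_3}W_{k_4}^*$, such a pairing is determined by the number of pairs joining each two of the four factors. Pairs joining cyclically adjacent factors have weight $1$. Pairs joining opposite factors have weight $\tau$, and only one of the two diagonals can be used. Summing geometric series, with $r=\zeta^{-2}$, we obtain

$$\varphi(RR^*)=\frac r{1-r},\qquad\varphi\bigl((RR^*)^2\bigr)=\frac{r^2}{(1-r)^4}\cdot\frac{1+\tau r}{1-\tau r}. \tag{3.9}$$

Consequently

$$\|R\|^2\ge\frac{\varphi((RR^*)^2)}{\varphi(RR^*)}=\frac{r}{(1-r)^3}\cdot\frac{1+\tau r}{1-\tau r}.$$

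Now $2\epsilon=(\zeta-1)(1-\tau/\zeta)\ge(\zeta-1)(1-|\tau|)$. So $1-r\le4\epsilon/(1-|\tau|)$, while $r$ is bounded below in terms of $\tau$. The claim follows. ∎

For $\tau$ near $-1$, part (iv) needs a different argument. We will show that the set

$$\mathcal W_\delta=\bigl\{w\ge0:\ \|w\|=1,\ \|(Kw)^+\|\le\delta\bigr\} \tag{3.10}$$

is small. Inequalities between vectors are understood entrywise.

**LEMMA 7:** *For each $\gamma\in(0,1)$ there is $t\in(0,\frac12)$ such that w.h.p.*

$$\|y_J\|^2+\|(Ky)_{J'}\|^2\ge t^2\|y\|^2 \tag{3.11}$$

*for all $y\in\mathbb R^n$ and all $J,J'$ with $J\cup J'=\{1,\dots,n\}$ and $|J\cap J'|\ge\gamma n$.*

**Proof of Lemma 7:** Put $I=J^c\subset J'$, and assume $\|K\|\le3$. If (3.11) fails for a unit vector $y$, then $\|y_I\|\ge\frac12$ and $\|(Ky_I)_{J'}\|\le4t$. Hence some point $y'$ of a fixed $t$-net of the unit sphere of $\mathbb R^I$ has $\|(Ky')_{J'}\|\le11t$.

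For fixed $y'$, the vector $(Ky')_{J'}$ is an isotropic Gaussian of variance $1/n$ in the orthogonal complement of $y'$ in $\mathbb R^{J'}$. That space has dimension $j\ge|I|+\gamma n-1$. So the event has probability at most $C^nt^j$, with $C$ absolute. The union over the nets and over the at most $3^n$ pairs $(J,J')$ has probability at most $(9C)^nt^{\gamma n-1}$. This tends to zero for small $t$. ∎

**LEMMA 8:** *For all $\rho,h\in(0,1)$ there is $\delta>0$ such that w.h.p. $\mathcal W_\delta$ has a $\rho$-net with at most $e^{hn}$ points.*

**Proof of Lemma 8:** Choose $\gamma$ so small that $k=\lceil2\gamma n\rceil$ satisfies $\binom nk(9/\rho)^{2k}\le e^{hn}$ for large $n$. Take $t$ from Lemma 7 and assume (3.11).

We may suppose that $\mathcal W_\delta$ is nonempty, and we fix an element $w'$. For $w\in\mathcal W_\delta$ write $u=(Kw)^-$, and likewise $u'=(Kw')^-$. Antisymmetry of $K$ gives

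$$\langle w',u\rangle+\langle w,u'\rangle\le2\delta. \tag{3.12}$$

Set

$$T=\{i:w_i'\ge u_i'\},\qquad N=\{i:\max(w_i',u_i')<t/(2\sqrt n)\}.$$

Taking $w=w'$ in (3.12) shows that $\|w'_{T^c}\|^2+\|u'_T\|^2\le\delta$. If $|N|\ge\gamma n$, we could apply (3.11) to $w'$ with $J=T^c\cup N$ and $J'=T\cup N$, obtaining $t\le(\delta+t^2/4)^{1/2}+\delta$. So $|N|<\gamma n$ for small $\delta$.

Given $w\in\mathcal W_\delta$, let $p_i=w_i$ on $T^c$ and $p_i=u_i$ on $T$. By (3.12),

$$\sum_{i\notin N}p_i\le4\delta\sqrt n/t.$$

Enlarge $N$ to a set $B$ of size $k$ by adding the indices of the largest remaining $p_i$. At least $\gamma n$ indices are added, so $\|p_{B^c}\|\le4\delta/(t\gamma)$. The linear map

$$\Lambda_By=\bigl(y_{T^c\setminus B},\ (Ky)_{T\setminus B}\bigr)$$

therefore satisfies $\|\Lambda_Bw\|\le5\delta/(t\gamma)$.

By (3.11), $\|\Lambda_By\|\ge t\|y\|$ on the subspace where $y_B=(Ky)_B=0$. This subspace has codimension at most $2k$. Hence the spectral subspace $L_B$ of $\Lambda_B^T\Lambda_B$ for the interval $[0,t^2)$ has dimension at most $2k$. The distance from $w$ to $L_B$ is at most $5\delta/(t^2\gamma)$, which is below $\rho/4$ for small $\delta$.

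Taking a $\rho/4$-net in the unit ball of each $L_B$, we cover $\mathcal W_\delta$ by at most $e^{hn}$ balls of radius $\rho/2$. Choose a point of $\mathcal W_\delta$ in each ball that meets it. ∎

**Proof of the Theorem.**

*Part (i).* For $\lambda>2a$ take $D=I$. For $\lambda<2a$ we use the known limit of the Coulomb partition function [19, Section III]; see also [20]. If $\Omega$ is the line or a closed half-line, then

$$\lim_{n\to\infty}n^{-2}\ln\int_{\Omega^n}\prod_{i<j}|x_i-x_j|\prod_ie^{-nx_i^2/4}\,d^nx=-\min_{\operatorname{supp}\varrho\subset\Omega}\mathcal E(\varrho).$$

The integrand is, up to normalization, the eigenvalue density of $S$. Therefore $n^{-2}\ln\mathbb P(S\le tI)\to-\Psi(t)$. Lemma 2 and the continuity of $\Psi$ give (2.3).

*Part (ii).* Let $\lambda\ge a(2-\delta)$, where $\delta=c_2b^2$ and $c_2$ is a small absolute constant. We claim that w.h.p. no unit vector $x\in\mathbb C^n$ satisfies

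$$\operatorname{Re}\,\bar x_i(Ax)_i\ge0\quad\text{for all }i. \tag{3.13}$$

It suffices to treat $\lambda=a(2-\delta)$. W.h.p. the matrix $P=(2+\delta)I-S$ satisfies $0\le P\le6I$. Summing (3.13) over $i$ gives $\langle x,Px\rangle\le2\delta$. Hence $\|Px\|^2\le12\delta$ and $\|(aS-\lambda I)x\|\le6\sqrt\delta$.

The numbers $t_i=\operatorname{Re}\bar x_i(Kx)_i$ add up to zero. By (3.13), they satisfy $bt_i\ge-|x_i|\,|((aS-\lambda I)x)_i|$. Thus

$$\Gamma(x)=2\sum_it_i^-\le12\sqrt\delta/b=12\sqrt{c_2}. \tag{3.14}$$

Let $V$ be as in Lemma 3. By the semicircle law, w.h.p. $P\ge c_3I$ on $V^\perp$, with $c_3>0$ absolute. So $x$ is within $2\sqrt{2\delta/c_3}$ of a unit vector of $V+iV$, and

$$\Gamma(x)\ge\tfrac1{64}-12\sqrt{2c_2/c_3}.$$

For small $c_2$ this contradicts (3.14), which proves the claim.

Now let $A_I$ be a principal submatrix, and suppose $DA_Ix=\mu x$ with $\operatorname{Re}\mu\ge0$ and $\|x\|=1$. Then $x$, extended by zero, satisfies (3.13). So every $A_I$ is D-stable. In particular it is stable, and $\det(-A_I)>0$.

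*Part (iii).* Put $z=\lambda_M+2\epsilon$, and let $x^0$ be a unit vector minimizing $\|(zI-G)x^0\|$. The law of $G$ is invariant under orthogonal conjugation, so we may take $x^0$ uniformly distributed on the sphere. Then w.h.p. the set

$$T=\{i:|x_i^0|<c_1/\sqrt n\}$$

has at most $c_1n$ elements. Lemma 4 holds for all such sets simultaneously, and so gives (3.6) with $\alpha=c_1$.

By Lemma 6, we may apply Lemma 5 with $\eta=6c_1^{-2}C'_\tau\epsilon^{3/2}$. Choose $\epsilon_\tau\le\frac12$ so that $\eta\le\epsilon/2$ for $\epsilon\le\epsilon_\tau$. We obtain $x\ne0$ and a diagonal $\Delta$ with $\|\Delta\|\le\eta$ such that

$$Ax=(\epsilon I-\Delta)x. \tag{3.15}$$

Then $D=\epsilon(\epsilon I-\Delta)^{-1}$ satisfies $DAx=\epsilon x$ and $\|D-I\|\le2\eta/\epsilon$.

*Part (iv).* For a positive diagonal matrix $E$,

$$\det(E-A)=\sum_I\det(-A_I)\prod_{j\notin I}E_j, \tag{3.16}$$

and the term $I=\emptyset$ is positive. By (3.15), the left side vanishes for some such $E$ when $\lambda=\lambda_M+\epsilon_\tau$. The same is then true for every smaller $\lambda$. So $-A$ has a negative principal minor for these $\lambda$.

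A negative principal minor excludes D-stability. Indeed, if $DA$ is stable, then for each $k$ the principal minors of order $k$ of $-DA$ have a positive sum. Letting $D$ tend to the indicator of $I$ gives $\det(-A_I)\ge0$.

It remains to treat $\lambda\le c\lambda_L$. If $a$ exceeds an absolute constant $a_0$, this case is already covered with $c\le a_0$, since $\lambda_M=a\lambda_L$. So let $a$ be small, and put $m=c_1^4/8$. We show that w.h.p. $ma\,I-G$ is not a P-matrix. This suffices: if $\lambda<ma$ and $\lambda I-G$ had no negative principal minor, then (3.16), applied to each principal submatrix, would make $ma\,I-G$ a P-matrix.

Write $S=\mu vv^T+S'$, where $\mu$ is the top eigenvalue and $v$ is its unit eigenvector. Conjugate $S$ and $K$ by the signs of the entries of $v$. This preserves principal minors and makes $v\ge0$. Given $v$ and the spectrum of $S$, the matrix $K$ keeps its law. It is independent of $S'$, whose law is invariant under the orthogonal group of $v^\perp$.

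Suppose $ma\,I-G$ is a P-matrix. By a theorem of Gale and Nikaido [21], there is a unit vector $w\ge0$ with $Gw\le ma\,w$. Taking the scalar product with $w$, and then using $bKw\le(ma\,I-aS)w$, we find

$$\langle w,Sw\rangle\le m,\qquad w\in\mathcal W_\delta\quad\text{with }\delta=4a/b. \tag{3.17}$$

W.h.p., at most $c_1n$ entries of $v$ are below $c_1/\sqrt n$. Apply Lemma 4 to $K$, which is the case $\tau=-1$. For $\delta\le c_1/2$ it gives

$$\langle w,v\rangle\ge c_1(c_1-\delta)\ge c_1^2/2.$$

Since $\mu\to2$, we have $\mu\langle w,v\rangle^2\ge3m$.

For a fixed unit vector $y$, the conditional mean of $\langle y,S'y\rangle$ is at most $|\operatorname{Tr}S-\mu|/(n-1)$ in modulus, which tends to zero in probability. By concentration on the sphere, $|\langle y,S'y\rangle|\le m/2$ except with conditional probability $2e^{-c_4n}$. Here $c_4\in(0,1)$ is absolute.

If $a_0$ is small enough, Lemma 8 provides an $m/12$-net of $\mathcal W_\delta$ with at most $e^{c_4n/2}$ points, and this net depends only on $K$. A union bound then gives $|\langle y,S'y\rangle|\le m$ on all of $\mathcal W_\delta$, w.h.p. It follows that $\langle w,Sw\rangle\ge2m$, contrary to (3.17). The Theorem is proved. ∎

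## IV. APPLICATIONS

**IVa.** *Uncorrelated interactions*

For $\tau=0$ we have $\lambda_M=1$ and $\lambda_L=\sqrt2$. Let $\lambda=1+\epsilon$ with $\epsilon$ small. The equilibrium of (1.2) with all abundances equal to $1$ is then w.h.p. stable. By (iii), there are growth rates for which (1.2) has an unstable equilibrium with all abundances within $C_0\sqrt\epsilon$ of $1$. By (iv) and [6], there are also growth rates for which the uninvadable equilibrium fails to exist or fails to be unique.

For $\lambda$ slightly below $\sqrt2$ neither can happen, by (ii), although a diagonal Lyapunov matrix exists only with probability $e^{-\Theta(n^2)}$.

At $\lambda=0$, part (i) says that a real Ginibre matrix is diagonally stable with probability

$$3^{-n^2/4+o(n^2)}. \tag{4.1}$$

**IVb.** *Predator–prey interactions*

As $\tau\to-1$, the entries $G_{ij}$ and $G_{ji}$ almost always have opposite signs. The self-regulation needed for stability is then only $1+\tau$ [2]. By (ii) and (iv), the self-regulation needed for D-stability, or for the P-property, lies between $c\sqrt{2(1+\tau)}$ and $\sqrt{2(1+\tau)}$. It exceeds May's threshold by a factor of order $(1+\tau)^{-1/2}$.

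**IVc.** *Non-Gaussian interactions*

The failure of D-stability does not depend on Gaussianity.

**Proposition:** *Let the entries of $\sqrt n\,G$ be independent copies of a centered sub-Gaussian variable with variance one and a bounded density. Then part (iii) of the Theorem holds with $\lambda_M=1$, and with constants that depend on the entry distribution.*

**Proof:** Again $\|G\|\le3$ w.h.p., and $G$ converges in $*$-moments to a circular element [15]. So Lemma 6 holds with $\tau=0$.

For a fixed unit vector $y$, the coordinates of $\sqrt n\,Gy$ are independent, and their densities are bounded by a constant $L$ that does not depend on $y$ [22]. The same is true for $G^T$. Such a coordinate $\xi$ satisfies $\mathbb Ee^{-s|\xi|}\le2L/s$. Hence, for $|I|\le n/2$ and a suitable $c_5>0$,

$$\mathbb P\Bigl(\sum_{i\notin I}|(G^Ty)_i|\le c_5\sqrt n\Bigr)\le e^{-n}.$$

The proof of Lemma 4 now gives (3.6), with some $\alpha_1>0$, for all $|T|\le\alpha_1n$.

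The density bound also gives $\mathbb P(\|(zI-G)y\|\le t)\le(Ct)^n$. Argue as in Lemma 7, with $t$-nets of the unit vectors that vanish on a set $N$ of size $\lceil\alpha_1n\rceil$. We find $t>0$, the same for all $|z|\le3$, such that w.h.p.

$$\|x_N\|+\|(zI-G)x\|\ge t$$

for all such $N$ and all unit vectors $x$. For small $\epsilon$, Lemma 6 gives $\|(zI-G)x^0\|\le t/4$. So fewer than $\lceil\alpha_1n\rceil$ coordinates of $x^0$ are below $t/(2\sqrt n)$ in modulus. Lemma 5 applies with $\alpha=\min(\alpha_1,t/2)$, and we conclude as before. ∎

## References

[1] May, R. M., *Will a large complex system be stable?*, Nature **238**, 413–414 (1972).

[2] Allesina, S., and Tang, S., *Stability criteria for complex ecosystems*, Nature **483**, 205–208 (2012).

[3] O'Rourke, S., and Renfrew, D., *Low rank perturbations of large elliptic random matrices*, Electron. J. Probab. **19**, no. 43 (2014).

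[4] Goh, B. S., *Global stability in many-species systems*, Amer. Nat. **111**, 135–143 (1977).

[5] Arrow, K. J., and McManus, M., *A note on dynamic stability*, Econometrica **26**, 448–454 (1958).

[6] Murty, K. G., *On the number of solutions to the complementarity problem and spanning properties of complementary cones*, Linear Algebra Appl. **5**, 65–108 (1972).

[7] Clenet, M., El Ferchichi, H., and Najim, J., *Equilibrium in a large Lotka–Volterra system with pairwise correlated interactions*, Stochastic Process. Appl. **153**, 423–444 (2022).

[8] Akjouj, I., et al., *Complex systems in ecology: a guided tour with large Lotka–Volterra models and random matrices*, Proc. R. Soc. A **480**, 20230284 (2024).

[9] Stone, L., *The feasibility and stability of large complex biological networks: a random matrix approach*, Sci. Rep. **8**, 8246 (2018).

[10] Gibbs, T., Grilli, J., Rogers, T., and Allesina, S., *Effect of population abundances on the stability of large random ecosystems*, Phys. Rev. E **98**, 022410 (2018).

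[11] Haagerup, U., Kemp, T., and Speicher, R., *Resolvents of R-diagonal operators*, Trans. Amer. Math. Soc. **362**, 6029–6064 (2010).

[12] Rudelson, M., and Vershynin, R., *The Littlewood–Offord problem and invertibility of random matrices*, Adv. Math. **218**, 600–633 (2008).

[13] Rudelson, M., and Vershynin, R., *No-gaps delocalization for general random matrices*, Geom. Funct. Anal. **26**, 1716–1776 (2016).

[14] Dean, D. S., and Majumdar, S. N., *Large deviations of extreme eigenvalues of random matrices*, Phys. Rev. Lett. **97**, 160201 (2006).

[15] Anderson, G. W., Guionnet, A., and Zeitouni, O., *An Introduction to Random Matrices*, Cambridge Univ. Press (2010).

[16] Vershynin, R., *High-Dimensional Probability*, Cambridge Univ. Press (2018).

[17] Adhikari, K., and Bose, A., *Brown measure and asymptotic freeness of elliptic and related matrices*, Random Matrices Theory Appl. **8**, 1950007 (2019).

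[18] Bożejko, M., *Ultracontractivity and strong Sobolev inequality for q-Ornstein–Uhlenbeck semigroup (−1<q<1)*, Infin. Dimens. Anal. Quantum Probab. Relat. Top. **2**, 203–220 (1999).

[19] Kiessling, M. K.-H., and Spohn, H., *A note on the eigenvalue density of random matrices*, Commun. Math. Phys. **199**, 683–695 (1999).

[20] Ben Arous, G., and Guionnet, A., *Large deviations for Wigner's law and Voiculescu's non-commutative entropy*, Probab. Theory Related Fields **108**, 517–542 (1997).

[21] Gale, D., and Nikaido, H., *The Jacobian matrix and global univalence of mappings*, Math. Ann. **159**, 81–93 (1965).

[22] Rudelson, M., and Vershynin, R., *Small ball probabilities for linear images of high-dimensional distributions*, Int. Math. Res. Not. **2015**, 9594–9617 (2015).
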